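\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bR}{\mathbf R}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\ud}{\overline{\mathrm d}}
\newcommand{\ld}{\underline{\mathrm d}}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}

\title{\textbf{Long patterns of sums and products in countable fields}}
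\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a multiple polynomial ergodic theorem for actions of the affine group of a countable field, with any number of functions and no ergodicity assumption. The case of one function is due to Kousek. It follows that in characteristic zero every set of positive upper density along a double F\o lner sequence contains many patterns $\{p(x)+y,xy,x^2y,\dots,x^ky\}$ and $\{y,x(y+q_1(x)),\dots,x^k(y+q_k(x))\}$. Here $p$ and the $q_j$ are non-constant polynomials, and the $q_j$ have distinct degrees. In the colouring versions, $x$ can be added to the pattern. The main new step is an entropy argument that takes the place of van der Corput induction.

We also show that Kousek's theorem holds for every non-constant polynomial in every characteristic, which answers two of his questions, and we disprove his conjecture on triple intersections.
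\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Historic background}

Hindman asked whether every finite colouring of $\NN$ admits a monochromatic set $\{x,y,x+y,xy\}$. Moreira \cite{Mor} found monochromatic triples $\{x,x+y,xy\}$. The full pattern was obtained in prime fields by Green and Sanders \cite{GS} and in $\QQ$ by Bowen and Sabok \cite{BS}. Alweiss \cite{Al} treated any number of variables over $\QQ$, and a solution in $\NN$ has been announced in \cite{OAI}. Our main concern is the density side of the subject, where much less is known.

Throughout, $K$ is a countably infinite field. Unless stated otherwise, $(F_N)$ is a \emph{double F\o lner sequence}: a sequence of finite subsets of $K^*$ that is F\o lner for both $(K,+)$ and $(K^*,\cdot)$. We write $\ud$ and $\ld$ for upper and lower density along $(F_N)$, and $\E_{u\in F}$ for the average over a finite set $F$.

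The affine group $\cA_K$ is generated by the translations $A_b:y\mapsto y+b$, which form a normal subgroup $S_A$, and the dilations $M_a:y\mapsto ay$. A \emph{system} is a standard probability space $(X,\mu)$ with a measure preserving action of $\cA_K$. We denote the image of $z\in X$ under $A_bM_a$ by $az+b$, and put $A_bf(z)=f(z-b)$ and $M_af(z)=f(a^{-1}z)$. The orthogonal projections onto the functions invariant under translations, dilations and all of $\cA_K$ are $P_A$, $P_M$ and $P$. They satisfy $P_MP_A=P$.

The following result is \cite[Theorems 1.11--1.13]{Kou}. The case $p(x)=x$ is due to Bergelson and Moreira \cite{BM}.

\begin{theorem}[Kousek]\label{kousek}
Let $p\in K[x]$ be non-constant, with $\deg p<\ch K$ if $\ch K>0$.
\begin{enumerate}[(i)]
\item In every system, $\E_{u\in F_N}M_uA_{-p(u)}f\to Pf$ in $L^2$ for all $f\in L^2(\mu)$.
\item Every $E\subset K$ with $\ud(E)>0$ contains many sets $\{p(x)+y,xy\}$.
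\item Every finite colouring of $K$ has many monochromatic sets $\{x,p(x)+y,xy\}$.
\end{enumerate}
\end{theorem}

Since then, Richter \cite{Ri} has proved density theorems for $\{p(x)+y,xy\}$ in $\NN$. Richter and Tsinas \cite{RT} have treated $\{y,p(x)+y,x^sy\}$, with $p(0)=0$, for a specially constructed density. In all these density results, $y$ is multiplied by only two different powers of $x$.

For commuting transformations, limit formulas with many polynomial iterates are known \cite{FK,CFH,BF}, and there is recent work on $2$-step nilpotent groups \cite{KKS}. The basic tool there is Bergelson's PET induction \cite{Be}, which depends on nilpotency. The group $\cA_K$ is only solvable, and Bergelson and Leibman \cite{BL} showed that multiple recurrence can fail in solvable groups.

\subsection{Main results}

We study patterns $\{x^{d_j}y+p_j(x):1\le j\le k\}$ of arbitrary length.

\begin{definition}
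A \emph{family} is a list $(d_j,p_j)_{j=1}^k$, where $d_j\in\ZZ$ and each $p_j\in K[x]$ is zero or non-constant. Put $J=\{j:p_j\ne0\}$. The \emph{exponents} of the family are the $k+|J|$ integers
\[
d_j\quad(1\le j\le k),\qquad d_j-\deg p_j\quad(j\in J).
\]
The family is \emph{non-resonant} if its exponents are pairwise distinct. It is \emph{admissible} if $\ch K=0$, or if $d_i-d_j+\deg p_j<\ch K$ for all $i,j\in J$.
\end{definition}

Only degrees are restricted; in particular, the constant terms are arbitrary. If $|J|=1$, admissibility is the degree condition of Theorem \ref{kousek}. The following patterns are non-resonant:
\begin{align*}
&\{p(x)+y,\ xy,\ x^2y,\ \dots,\ x^ky\}, &&\deg p\ge1;\\
&\{p(x)+y,\ p(x)+xy,\ \dots,\ p(x)+x^{k-1}y,\ x^ky\}, &&\deg p\ge k;\\
&\{y,\ x(y+q_1(x)),\ \dots,\ x^k(y+q_k(x))\}, &&\deg q_j\text{ positive and distinct}.
\end{align*}
For $k=1$, the first two are the pattern of Theorem \ref{kousek}. We begin with the colouring result and the density result.

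\begin{theorem}\label{partition}
Let $(d_j,p_j)_{j=1}^k$ be admissible and non-resonant. Every finite colouring of $K$ has a colour class $C$ such that
\[
\ud\Big(\Big\{x\in C\setminus\{0\}:\ \ud\big(\{y:x^{d_j}y+p_j(x)\in C\text{ for all }j\}\big)>0\Big\}\Big)>0.
\]
\end{theorem}

\begin{theorem}\label{density}
Let $(d_j,p_j)_{j=1}^k$ be admissible and non-resonant. If $E\subset K$ and $\ud(E)>0$, then for some $c>0$,
\[
\ld\Big(\Big\{x\in K^*:\ \ud\big(\{y:x^{d_j}y+p_j(x)\in E\text{ for all }j\}\big)>c\Big\}\Big)>0.
\]
\end{theorem}

Both come from our main theorem. It says that in the limit each polynomial translation acts as the projection $P_A$.

\begin{theorem}\label{main}
Let $(d_j,p_j)_{j=1}^k$ be admissible and non-resonant, with no exponent equal to $0$. In every system, for all $f_1,\dots,f_k\in L^\infty(\mu)$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\E_{u\in F_N}\prod_{j=1}^kf_j(u^{d_j}z+p_j(u))
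=\lim_{N\to\infty}\E_{u\in F_N}\prod_{j\in J}(P_Af_j)(u^{d_j}z)\prod_{j\notin J}f_j(u^{d_j}z),
\end{equation}
and both limits exist in $L^2(\mu)$.
\end{theorem}

Since $M_uA_{-p(u)}f(z)=f(u^{-1}z+p(u))$, Theorem \ref{kousek}(i) is the case $k=1$, $d_1=-1$.

\begin{corollary}\label{recurrence}
Let $(d_j,p_j)_{j=1}^k$ be admissible and non-resonant. In every system, if $\mu(B)>0$ then
\begin{equation}\label{rec}
\lim_{N\to\infty}\E_{u\in F_N}\,\mu\big(\{z:u^{d_j}z+p_j(u)\in B\text{ for all }j\}\big)>0.
\end{equation}
\end{corollary}

The proof of Theorem \ref{main} has three steps. An entropy argument reduces it to the Host--Kra factors of $S_A$. Passing to relative products lowers the order of these factors to one. Eigenfunctions are then handled by a concatenation lemma.

For a single function, the restriction on the characteristic and the additive F\o lner property can both be dropped. This answers \cite[Questions 3.6 and 3.7]{Kou}.

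\begin{theorem}\label{allp}
Theorem \ref{kousek}(i) holds for every non-constant $p\in K[x]$, along every F\o lner sequence of $(K^*,\cdot)$. Consequently, the conclusions of Theorems \ref{partition} and \ref{density} hold for the pattern $\{p(x)+y,xy\}$ in every characteristic.
\end{theorem}

For general families, neither hypothesis of Corollary \ref{recurrence} can be omitted.

\begin{theorem}\label{examples}
For each of the following patterns there are a system and a set $B$ with $\mu(B)>0$ such that the set in \eqref{rec} is empty for every $u\in K^*$:
\begin{enumerate}[(i)]
\item $\{y,\ x+y,\ xy\}$, over any $K$;
\item $\{y,\ xy+x\}$, over any $K$;
\item $\{y,\ x(y+2x^2+3x-t),\ x^2(y+3x^2+4x-t)\}$, over $\QQ(t)$;
\item $\{y,\ x(y+x^{\ell-1}-t),\ x^2(y+x^{2\ell-2}-t)\}$, over $\mathbb F_\ell(t)$ with $\ell$ prime.
\end{enumerate}
\end{theorem}

Each of (i)--(iii) has exactly one coincidence among its exponents, and they cover the three possible kinds. Pattern (iv) is non-resonant but not admissible. Part (iii) shows that distinct degrees cannot be weakened to linear independence, even in characteristic zero. Part (i) disproves \cite[Conjecture 1.17]{Kou}, which predicts that the limiting average of $\mu(B\cap A_{-u}B\cap M_{1/u}B)$ is at least $\mu(B)^4$.

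\section{Preliminaries and auxiliary results}

\subsection{Ergodic theorems and the van der Corput lemma}

For a countably infinite abelian group $H$, the symbol $\E_{h\in H}$ denotes the limit of the averages along a F\o lner sequence. For functions this is a weak limit in $L^2$. An average over several variables is an iterated limit. The zero set of a non-zero Laurent polynomial is negligible for such averages over $(K^*)^r$.

We use the van der Corput lemma in the form given in \cite[Lemma 2.5]{Kou}.

\begin{lemma}\label{vdc}
Let $(F_N)$ be a F\o lner sequence in a countable abelian group, and let $(a_u)$ be a bounded family in a Hilbert space indexed by the group. If
\[
\lim_{M\to\infty}\E_{h\in F_M}\limsup_{N\to\infty}\big|\E_{u\in F_N}\langle a_{uh},a_u\rangle\big|=0,
\]
then $\E_{u\in F_N}a_u\to0$ in norm.
\end{lemma}

The next result is \cite[Theorems A and B]{Au}, applied to powers of one action of $K^*$.

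\begin{theorem}\label{austin}
In any system, for $d_j\in\ZZ$ and $f_j\in L^\infty(\mu)$, the averages $\E_{u\in F_N}\prod_{j=1}^kf_j(u^{d_j}z)$ converge in $L^2$. If all $f_j$ equal $1_B$ and $\mu(B)>0$, the limit has positive integral.
\end{theorem}

\subsection{Box seminorms}

Let a countable abelian group $G$ act on $(X,\mu)$, preserving $\mu$, and let $\bH=(H_1,\dots,H_r)$ be a tuple of subgroups. For $h\in\prod H_i$ and $\omega\in\{0,1\}^r$, put $h^\omega=\prod h_i^{\omega_i}$. Let $\cC$ be complex conjugation. The box seminorm of a bounded function $f$ is given by
\[
\sn f_{\bH}^{2^r}=\E_h\int\prod_{\omega}\cC^{|\omega|}h^\omega f\,d\mu .
\]
We need the following standard facts. They go back to \cite{HK,Ho}; see \cite[Section 2]{TZ} for arbitrary countable abelian groups, without ergodicity.
\begin{enumerate}[(B1)]
\item For bounded $f_\omega$, the limit $\E_h\int\prod_\omega h^\omega f_\omega\,d\mu$ exists and has modulus at most $\prod_\omega\sn{f_\omega}_{\bH}$. It is independent of the F\o lner sequences and of the order of the limits, and depends on $H_i$ only through the group of transformations it induces. The weak limits $\E_h\prod_{\omega\ne0}h^\omega f_\omega$ with $|f_\omega|\le1$ are called \emph{dual functions}.
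\item There is a $G$-invariant $\sigma$-algebra $\cZ_{\bH}$ such that $\sn f_{\bH}=0$ if and only if $\E(f\mid\cZ_{\bH})=0$; we then write $f\perp\cZ_{\bH}$. The dual functions span a dense subspace of $L^2(\cZ_{\bH})$. For $r=1$, it consists of the $H_1$-invariant sets. Both $\sn\cdot_{\bH}$ and $\cZ_{\bH}$ increase when a group is appended to $\bH$ or replaced by a subgroup.
\item There is a self-joining $\mu^{\bH}$ on $X^{2^r}$, invariant under the diagonal action of $G$, such that $f^{\bH}=\bigotimes_\omega\cC^{|\omega|}f$ satisfies $\int f^{\bH}d\mu^{\bH}=\sn f_{\bH}^{2^r}$ and $\sn{f^{\bH}}_{\bL}=\sn f_{\bH,\bL}^{2^r}$ for every tuple $\bL$.
\end{enumerate}

If $\mathcal B$ is a $G$-invariant $\sigma$-algebra, let $\cZ_{\bH}(\mathcal B)$ be the $\sigma$-algebra in (B2) for the factor $\mathcal B$. It is generated by dual functions, so $\cZ_{\bH}(\mathcal B)\subset\cZ_{\bH}$.

\begin{lemma}\label{factor}
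If $f$ is bounded and $\cZ_{\bH}$-measurable, then $\E(f\mid\mathcal B)$ is $\cZ_{\bH}(\mathcal B)$-measurable.
\end{lemma}

\begin{proof}
The function $g=\E(f\mid\mathcal B)-\E(f\mid\cZ_{\bH}(\mathcal B))$ has $\sn g_{\bH}=0$. Hence $\|g\|_{L^2}^2=\langle g,f\rangle=0$.
\end{proof}

The next lemma is a form of the concatenation theorem of Tao and Ziegler \cite[Theorem 1.16]{TZ}. Their hypothesis on $G$ excludes $\QQ^*$, so we give a proof.

\begin{lemma}\label{concat}
Let $f$ be bounded and $\cZ_{\bL}$-measurable, and let $\bL\bH$ be the tuple of all products $L_iH_j$. If $\sn f_{\bL\bH}=0$, then $\sn f_{\bH}=0$.
\end{lemma}

\begin{proof}
For a subgroup $H$ and a possibly empty tuple $\bR$, we show that $\sn f_{\bR,\bL H}=0$ implies $\sn f_{\bR,H}=0$. Applying this to $H_1,\dots,H_r$ in turn gives the lemma.

Work in the joining $\mu^{\bR}$. Each coordinate is a factor map, so $g=f^{\bR}$ is $\cZ_{\bL}$-measurable. By (B3), $g\perp\cZ_{\bL H}$. Let $\mathcal B$ consist of the $H$-invariant sets. Since $H$ acts trivially on $\mathcal B$, we have $\cZ_{\bL}(\mathcal B)=\cZ_{\bL H}(\mathcal B)\subset\cZ_{\bL H}$. By Lemma \ref{factor}, $\E(g\mid\mathcal B)$ is therefore orthogonal to $g$, so it vanishes. Thus $\sn g_H=0$, and (B3) finishes the proof.
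\end{proof}

\subsection{The action of the additive subgroup}

In a system, let $\sn\cdot_s$ and $\cZ_{s-1}$ be the seminorm and $\sigma$-algebra given by $s$ copies of $S_A$. We say that the corresponding dual functions have \emph{order} $s$, and put $\cZ_\infty=\bigvee_s\cZ_s$. All these objects are preserved by $\cA_K$, because $S_A$ is normal.

The relative product $\widetilde X=X\times_{\cZ_0}X$, with the diagonal action, is again a system. Write $\widetilde f=f\otimes\overline f$. Then $\int\widetilde f=\|P_Af\|_{L^2}^2$ and $\sn{\widetilde f}_s=\sn f_{s+1}^2$.

We say that $Q\in L^\infty(\widetilde X)$ \emph{dominates} $f\in L^\infty(X)$ if, for some $s\ge0$,
\[
f=\E_{b\in K^s}\,\varphi_bg_b\qquad\text{and}\qquad Q=\E_{b\in K^s}\,\widetilde g_b,
\]
where the $g_b$ are uniformly bounded and the $\varphi_b$ are $S_A$-invariant with $|\varphi_b|\le1$. For example, $\widetilde f$ dominates $f$. Domination is preserved by the action of $\cA_K$. It is also preserved by products, as one sees by taking one iterated limit after the other.

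\begin{lemma}\label{dom}
\begin{enumerate}[(i)]
\item If $Q_u$ dominates $V_u$ for each $u$ in a finite set $F$, then $\|\E_{u\in F}V_u\|_{L^1}^2\le\|\E_{u\in F}Q_u\|_{L^1}$.
\item For $s\ge1$, each dual function of order $s+1$ on $X$ is dominated by a dual function of order $s$ on $\widetilde X$.
\item If $D$ is a product of dual functions of order $s$, then $|\int fD\,d\mu|\le\sn f_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\int\varphi_bg_b|^2\le\|P_Ag_b\|_{L^2}^2=\int\widetilde g_b$. So $|\int f|^2\le\int Q$ whenever $Q$ dominates $f$. For $|\psi|\le1$ this gives $|\int\psi\,\E_uV_u|^2\le\int\widetilde\psi\,\E_uQ_u$, which proves (i).

For (ii), take the limit in the last variable first. This gives the required representation, with
\[
g_b=\prod_{\omega\in\{0,1\}^s\setminus\{0\}}A_{\omega\cdot b}f_{\omega0},\qquad
\varphi_b=P_A\Big(\prod_{\omega\in\{0,1\}^s}A_{\omega\cdot b}f_{\omega1}\Big).
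\]
Part (iii) is clear for $s=1$. For $s>1$, part (ii) gives $|\int fD|^2\le\int\widetilde fD'$, where $D'$ is a product of dual functions of order $s-1$. By induction this is at most $\sn{\widetilde f}_{s-1}=\sn f_s^2$.
\end{proof}

By an \emph{eigenfunction} we mean a function $\chi$ with $|\chi|\in\{0,1\}$ and $\chi(z+b)=\xi_z(b)\chi(z)$, where $z\mapsto\xi_z\in\widehat K$ is measurable and $S_A$-invariant. The following fact is well known; see \cite{FH} for actions of $\ZZ$.

\begin{lemma}\label{eigen}
The closed span of the eigenfunctions contains $L^2(\cZ_1)$.
\end{lemma}

\begin{proof}
Let $f$ be bounded and $\cZ_1$-measurable. List the atoms of its spectral measure on the $S_A$-ergodic component of $z$ measurably as $\xi_z^{(1)},\xi_z^{(2)},\dots$. Put $f_i(z)=\E_{b\in K}\overline{\xi_z^{(i)}(b)}f(z+b)$, with $f_i(z)=0$ if there are fewer than $i$ atoms. Each $f_i$ is an eigenfunction times a bounded invariant function, so it lies in the closed span. On almost every component, $\sum f_i$ is the conditional expectation of $f$ on the Kronecker factor. Hence $g=f-\sum f_i$ is bounded and orthogonal to each $f_i$, and $\sn g_2=0$ by Wiener's lemma. Thus $g\perp f$ as well, and $g=0$.
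\end{proof}

The last lemma is the usual PET estimate \cite{Be}; compare \cite[Section 4]{BF} in characteristic zero.

\begin{lemma}\label{pet}
Let $q_1,\dots,q_r\in K[u]$ have non-constant pairwise differences, and degrees less than $\ch K$ if $\ch K>0$. If the $f_i$ are bounded and $f_1\perp\cZ_\infty$, then for every $s$,
\[
\E_{u\in F_N}\sn{\textstyle\prod_if_i(\,\cdot+q_i(u))}_s\to0.
\]
\end{lemma}

\begin{proof}
Pass to the joining in (B3) for $s$ copies of $S_A$. There the tensor power of $f_1$ is again orthogonal to $\cZ_\infty$. So it suffices to show that $\E_{u\in F_N}\int\prod_if_i(z+q_i(u))\,d\mu\to0$. This is trivial for $r=1$. Otherwise, subtract from all the polynomials a $q_l$ that maximises $\deg(q_1-q_l)$, and remove $f_l$ by Cauchy--Schwarz. It remains to show that $\E_{u\in F_N}\prod_if_i(z+q_i(u))\to0$ in $L^2$ when the $q_i$ and their differences are non-constant and $q_1$ has maximal degree.

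If $q_1$ is linear, repeated use of the van der Corput inequality bounds the averages in terms of $\sn{f_1}_r=0$, as in \cite{HK,Ho}. Here we use that $u\mapsto cu$ is an automorphism of $(K,+)$ for $c\ne0$.

If $\deg q_1\ge2$, choose $q_m$ of least degree, with leading term different from that of $q_1$ if possible. Lemma \ref{vdc} leads to the polynomials $q_i(u+h)-q_m(u)$ and $q_i(u)-q_m(u)$. Merge the two terms coming from each linear $q_i$, and remove the term with a constant polynomial by Cauchy--Schwarz. By the degree assumption, for all but finitely many $h$ we get a family of the same kind. In it, $q_1(u+h)-q_m(u)$ has maximal degree and carries $f_1$. The number of distinct leading coefficients has dropped in degree $\deg q_m$ and is unchanged in higher degrees. Lexicographic induction on these numbers completes the proof.
\end{proof}

\section{An entropy argument}

In this section we reduce Theorem \ref{main} to the case where the $f_j$ with $j\in J$ are $\cZ_\infty$-measurable.

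A \emph{curve} is an expression $\gamma(u,z)=au^dz+b(u)$ with $a\in K^*$, $d\in\ZZ$ and $b\in K[u,u^{-1}]$. Let $\mathcal G$ be the countable set of curves. We may take $X$ to be a compact metric space. Choose $z$ according to $\mu$ and $u$ uniformly from $F_N$, and consider the law of $(\gamma(u,z))_{\gamma\in\mathcal G}$ on $\Omega=X^{\mathcal G}$. Every subsequence of $(F_N)$ has a further subsequence along which these laws converge. So, in proving that an average tends to $0$, we may assume that they converge to a measure $\lambda$.

Write $f[\gamma]$ for the function $f$ evaluated at the coordinate $\gamma$ of $\Omega$. All marginals equal $\mu$, so approximation by continuous functions gives
\begin{equation}\label{joining}
\int\prod_if_i[\gamma_i]\,d\lambda=\lim_{N\to\infty}\E_{u\in F_N}\int\prod_if_i(\gamma_i(u,z))\,d\mu(z)
\end{equation}
for all $f_i\in L^\infty(\mu)$. If $V=\prod_if_i[\gamma_i]$, we write $V_u$ for the integrand on the right. By \eqref{joining}, an identity between such products that holds on $X$ for every $u$ also holds on $\Omega$.

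For $\delta\in\mathcal G$ and $h\in K^*$, the substitution $(z,u)\mapsto(\delta(u,z),hu)$ permutes $\mathcal G$, and by \eqref{joining} it preserves $\lambda$. In particular, the abelian group $\Gamma=(K^*)^2$ acts on $(\Omega,\lambda)$ by $(z,u)\mapsto(az,hu)$. For $m\in\ZZ$ and $n\in\NN$ put
\[
\tau_m^h:(z,u)\mapsto(h^{-m}z,hu),\qquad \Gamma_m=\{\tau_m^h:h\in K^*\},\qquad \Gamma_m^{(n)}=\{\tau_m^{h^n}:h\in K^*\}.
\]
The group $\Gamma_m$ fixes every function $f[u^mz]$.

\begin{lemma}\label{criterion}
Let $V=\prod_if_i[\gamma_i]$. If $V\perp\cZ_{\Gamma_0}$, then $\E_{u\in F_N}V_u\to0$ in $L^2$. This is the case if $V=V'\prod_{i=1}^rg_i[u^{m_i}z]$ and $\sn{V'}_{\Gamma_0,\Gamma_{m_1},\dots,\Gamma_{m_r}}=0$.
\end{lemma}

\begin{proof}
By the F\o lner property and convexity,
\[
\limsup_N\|\E_{u\in F_N}V_u\|_{L^2}^2\le\lim_N\E_{u\in F_N}\|\E_{h\in F_M}V_{hu}\|_{L^2}^2=\|\E_{h\in F_M}\tau_0^hV\|_{L^2(\lambda)}^2.
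\]
Let $M\to\infty$ and use the mean ergodic theorem. The second statement follows from (B2).
\end{proof}

The next proposition is the heart of the paper. We move a product by many substitutions. They are chosen so that the terms with the lowest power of $u$ take few different forms, while the copies of the other terms are jointly uncorrelated. The conclusion then follows from a finitary version of Furstenberg's disjointness of zero entropy and Bernoulli processes \cite{Fu}, for which we use Azuma's exponential moment bound \cite{Az}. The degree of a Laurent polynomial means its largest exponent.

\begin{proposition}\label{entropy}
Let $\gamma_i=a_iu^{d_i}(z+q_i(u))$, $1\le i\le r$, be curves such that
\begin{enumerate}[(a)]
\item each $u^{d_i}q_i$ is a polynomial, and $d_i+\deg q_l<\ch K$ for all $i,l$ if $\ch K>0$;
\item $q_i-q_l\notin Ku^{-d_i}+Ku^{-d_l}$ whenever $i\ne l$.
\end{enumerate}
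If the $f_i$ are bounded and one of them is orthogonal to $\cZ_\infty$, then $\int\prod_if_i[\gamma_i]\,d\lambda=0$.
\end{proposition}

\begin{proof}
We use induction on the number of distinct $d_i$. Absorbing $a_i$ into $f_i$, we assume $a_i=1$. A substitution $z\mapsto u^{-d}z$ preserves (a) and (b), so we may assume $d_1=\dots=d_m=0$ and $d_l>0$ for $l>m$. Put
\[
\Phi=\prod_{i\le m}f_i[\gamma_i],\qquad\Psi=\prod_{l>m}f_l[\gamma_l],\qquad I=\int\Phi\Psi\,d\lambda.
\]
By linearity, we may assume that each $f_i$ is either $\cZ_\infty$-measurable or orthogonal to $\cZ_\infty$.

Suppose first that all $f_l$ with $l>m$ are $\cZ_\infty$-measurable. This includes the base case $m=r$. By approximation we may take them to be $\cZ_{s-1}$-measurable for a common $s$, and then, one at a time, to be dual functions of order $s$. Lemmas \ref{dom}(iii) and \ref{pet} give $|I|\le\lim_N\E_{u\in F_N}\sn{\Phi_u}_s=0$.

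Now suppose that $f_l\perp\cZ_\infty$ for some $l>m$. We show that $I=0$ for arbitrary $f_1,\dots,f_m$. By linearity and approximation, we may assume that these take the values $\pm1$, and that the other functions are real and bounded by $1$.

\medskip\noindent\emph{The substitutions.}
Fix $R\in\NN$ and take indeterminates $t_{i,a}$ for $1\le i\le m$ and $1\le a\le R$. Write $\partial_tq(u)=q(tu)-q(u)$. For $\alpha\in\{1,\dots,R\}^m$ and $i\le m$, put
\[
t_\alpha=\prod_{j\le m}t_{j,\alpha_j},\qquad
b_\alpha=-\sum_{j\le m}\partial_{t_{j,\alpha_j}}q_j,\qquad
\varepsilon_{i,\alpha}=\partial_{t_\alpha}q_i-\sum_{j\le m}\partial_{t_{j,\alpha_j}}q_i .
\]
By (a), these are polynomials in $u$ and the $t_{i,a}$. Let $\Lambda$ be the additive group generated by the finite set $\mathcal E=\{\varepsilon_{i,\alpha}\}$. Every element of $\Lambda$ vanishes when all but at most one of the $t_{i,a}$ are set to $1$.

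Since $\Lambda$ is abelian, there is a finite non-empty $S\subset\Lambda$ with $|S+\mathcal E|\le2|S|$. Let $W=\{1,\dots,R\}^m\times S$. For $w=(\alpha,v)\in W$, the substitution
\[
\sigma_w:(z,u)\mapsto(z+b_\alpha+v,\ t_\alpha u)
\]
sends $\gamma_l$ to $t_\alpha^{d_l}u^{d_l}(z+q_{l,w})$, where $q_{l,w}=q_l(t_\alpha u)+b_\alpha+v$.

\medskip\noindent\emph{The first $m$ curves have few images.}
For $i\le m$,
\[
q_{i,w}=q_i+(v+\varepsilon_{i,\alpha})+\sum_{j\le m,\ j\ne i}\partial_{t_{j,\alpha_j}}(q_i-q_j).
\]
The sum does not depend on $\alpha_i$. So $q_{i,w}$ takes at most $2|S|R^{m-1}=2|W|/R$ values as $w$ ranges over $W$.

\medskip\noindent\emph{The images of the other curves satisfy (b).}
Let $l,l'>m$ and $(l,w)\ne(l',w')$, with $w=(\alpha,v)$ and $w'=(\alpha',v')$. We claim that for some $e\notin\{-d_l,-d_{l'}\}$, the coefficient of $u^e$ in $q_{l,w}-q_{l',w'}$ is a non-zero Laurent polynomial in the $t_{i,a}$.
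\begin{itemize}
\item If $l\ne l'$, set all $t_{i,a}$ to $1$. The difference becomes $q_l-q_{l'}$, and (b) applies.
\item If $l=l'$ and $\alpha_i\ne\alpha'_i$ for some $i$, set all variables except $t=t_{i,\alpha_i}$ to $1$. The difference becomes $\partial_t(q_l-q_i)$. By (b), $q_l-q_i$ has a non-zero term $cu^e$ with $e\notin\{0,-d_l\}$. This gives the coefficient $c(t^e-1)\ne0$.
\item If $l=l'$ and $\alpha=\alpha'$, the difference is $v-v'\ne0$. It contains no negative power of $u$, whereas $-d_l<0$.
\end{itemize}
Since $K$ is infinite, we can give the $t_{i,a}$ values in $K^*$ for which all these coefficients are non-zero. Each $\sigma_w$ then preserves $\lambda$. The curves $\sigma_w\gamma_l$, with $l>m$ and $w\in W$, satisfy (a) and (b) and involve fewer distinct $d_l$. By induction,
\begin{equation}\label{uncorrelated}
\int\prod_{w\in W'}\sigma_w\Psi\,d\lambda=0\qquad\text{for every non-empty }W'\subset W.
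\end{equation}

\noindent\emph{Counting.}
For real $\theta$ and $|y|\le1$, convexity gives $e^{\theta y}\le\cosh\theta+y\sinh\theta$. So for each fixed $\eta\in\{\pm1\}^W$, \eqref{uncorrelated} implies
\[
\int\exp\Big(\theta\sum_w\eta_w\,\sigma_w\Psi\Big)d\lambda\le(\cosh\theta)^{|W|}\le e^{\theta^2|W|/2}.
\]
The random vector $(\sigma_w\Phi)_{w\in W}$ is determined by at most $2m|W|/R$ signs, so it has at most $2^{2m|W|/R}$ possible values $\eta$. Using Jensen's inequality and summing over these values, we get
\[
e^{\theta|W|I}\le\int\exp\Big(\theta\sum_w\sigma_w\Phi\cdot\sigma_w\Psi\Big)d\lambda\le2^{2m|W|/R}e^{\theta^2|W|/2}.
\]
With $\theta=I$ this gives $I^2\le4m(\log2)/R$. As $R$ is arbitrary, $I=0$.
\end{proof}

\begin{corollary}\label{characteristic}
In Theorem \ref{main}, if $f_j\perp\cZ_\infty$ for some $j\in J$, then the averages on the left of \eqref{limit} tend to $0$ in $L^2$.
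\end{corollary}

\begin{proof}
For $j\in J$, write $u^{d_j}z+p_j(u)$ as $\gamma_j=u^{d_j}(z+q_j)$, and let $e_j=\deg q_j=\deg p_j-d_j$. Put $V'=\prod_{j\in J}f_j[\gamma_j]$. Let $m_1,\dots,m_r$ list $0$ and the $d_j$ with $j\notin J$. By Lemma \ref{criterion}, it suffices to show that $\sn{V'}_{\Gamma_{m_1},\dots,\Gamma_{m_r}}=0$.

The substitution $\prod_i(\tau_{m_i}^{h_i})^{\omega_i}$ sends $\gamma_j$ to a constant multiple of $u^{d_j}(z+q_{j,\omega})$. Here $q_{j,\omega}$ has degree $e_j$, and its leading coefficient is that of $q_j$ times $\prod_ih_i^{(m_i+e_j)\omega_i}$. By hypothesis, the $e_j$ are distinct and $m_i+e_j\ne0$. So for $h$ outside a negligible set, $q_{j,\omega}-q_{j',\omega'}$ has degree $\max(e_j,e_{j'})$ whenever $(j,\omega)\ne(j',\omega')$. By non-resonance this degree is neither $-d_j$ nor $-d_{j'}$, which gives (b). Admissibility gives (a). By Proposition \ref{entropy}, the integral in the definition of the seminorm vanishes for all these $h$.
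\end{proof}

\section{Proofs of Theorems \ref{partition}, \ref{density} and \ref{main}}

\subsection{Deduction of the combinatorial results}

We first derive the consequences of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{recurrence}]
Adding one integer to all the $d_j$ does not change the measure in \eqref{rec}, so we may assume that no exponent is $0$. Choose $0<\delta\le1$ such that $B'=B\cap\{P_A1_B\ge\delta\}$ has positive measure. Both $1_B$ and $P_A1_B$ are at least $\delta1_{B'}$. Now integrate \eqref{limit} with all $f_j=1_B$, and apply Theorem \ref{austin} to $B'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{partition} and \ref{density}]
We use the correspondence principle and the colouring trick of \cite{BM}. Let $\kappa:K\to\{1,\dots,r\}$ be a colouring with classes $C_i$. The group $\cA_K$ acts on $X=\{1,\dots,r\}^{\cA_K}$ by $(gz)(g')=z(g'g)$, and the map $y\mapsto z_y=(\kappa(gy))_g$ is equivariant. Along a subsequence, the measures $\E_{y\in F_N}\delta_{z_y}$ converge to an invariant measure $\mu$. The sets $B_i=\{z:z(\mathrm{id})=i\}$ are clopen, so for all $u\in K^*$,
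\begin{equation}\label{corr}
\ud\big(\{y:u^{d_j}y+p_j(u)\in C_i\ \forall j\}\big)\ge\mu\big(\{z:u^{d_j}z+p_j(u)\in B_i\ \forall j\}\big).
\end{equation}

For Theorem \ref{density}, take $C_1=E$ and choose the subsequence so that $\mu(B_1)=\ud(E)$. Let $2c$ be the limit in \eqref{rec} for $B_1$. Then the right side of \eqref{corr} exceeds $c$ for a set of $u$ of lower density at least $c$.

For Theorem \ref{partition}, let $I=\{i:\mu(B_i)>0\}$. Apply Corollary \ref{recurrence} to the set $\prod_{i\in I}B_i$ in the product system $X^I$. We get a set $U$ with $\ld(U)>0$ such that the right side of \eqref{corr} is positive for all $u\in U$ and $i\in I$. The classes with $i\notin I$ have density zero along the subsequence. Hence $\ud(U\cap C_i)>0$ for some $i\in I$.
\end{proof}

\subsection{The case of eigenfunctions}

The limit on the right of \eqref{limit} exists by Theorem \ref{austin}. The averages on both sides are linear and $L^2$-continuous in each $f_j$, uniformly in $N$. We may therefore approximate the functions one at a time.

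\begin{proposition}\label{kronecker}
Theorem \ref{main} holds if $f_j$ is $\cZ_1$-measurable for every $j\in J$.
\end{proposition}

\begin{proof}
By Lemma \ref{eigen}, we may assume that $f_j=\chi_j$ is an eigenfunction for $j\in J$. Split it according to whether its eigenvalue $\xi_z$ is trivial. If $\chi_j$ is $S_A$-invariant, we may replace $p_j$ by $0$, which preserves the hypotheses. So we assume that $J\ne\emptyset$ and $P_A\chi_j=0$ for all $j\in J$. With $V=\prod_jf_j[u^{d_j}z+p_j(u)]$, we must show that $\E_{u\in F_N}V_u\to0$.

Put $\theta_j(z,b)=\chi_j(z+b)\overline{\chi_j(z)}$. This is $S_A$-invariant in $z$, and it is a character in $b$ where $\chi_j(z)\ne0$. If $p_j(u)=\sum_ac_{j,a}u^a$, then
\begin{equation}\label{split}
\chi_j(u^{d_j}z+p_j(u))=\chi_j(u^{d_j}z+c_{j,0})\prod_{a=1}^{\deg p_j}\theta_j(u^{d_j}z,c_{j,a}u^a).
\end{equation}
Let $\mathcal M$ consist of $0$, all the $d_j$, and all $d_j-a$ with $j\in J$ and $1\le a\le\deg p_j$. Let $n\in\NN$ be divisible by every non-zero difference of elements of $\mathcal M$. Let $H$ be the group of $n$-th powers in $K^*$, acting by dilations.

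\medskip\noindent\emph{Step 1: only eigenvalues satisfying many relations contribute.}
For $j\in J$ and $h\in H^k$, let $E_{j,h}$ be the set of $z$ such that
\begin{equation}\label{relation}
\prod_{\omega\in\{0,1\}^k}\cC^{|\omega|}\theta_j(h^\omega z,h^\omega b)=1\qquad\text{for all }b\in K.
\end{equation}
The function $\prod_\omega\cC^{|\omega|}\chi_j(h^\omega z)$ is an eigenfunction, and $E_{j,h}$ is the part of its support where the eigenvalue is trivial. Thus $1_{E_{j,h}}=|P_A\prod_\omega\cC^{|\omega|}\chi_j(h^\omega\,\cdot)|^2$. For bounded $S_A$-invariant $\varphi$, this gives
\[
\int\varphi1_{E_{j,h}}\,d\mu=\int_{\widetilde X}(\varphi\otimes1)\prod_\omega\cC^{|\omega|}\widetilde\chi_j(h^\omega\,\cdot).
\]
By (B1), the weak limit $\rho_j=\E_{h\in H^k}1_{E_{j,h}}$ exists. It is $S_A$-invariant and takes values in $[0,1]$. For $\chi'=\chi_j1_{\{\rho_j=0\}}$, the same formula gives
\[
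\sn{\widetilde{\chi'}}_{H,\dots,H}^{2^k}\le\E_{h\in H^k}\int1_{\{\rho_j=0\}}1_{E_{j,h}}\,d\mu=0.
\]
Let $m$ be one of the $k$ integers $0$ and $d_i$, $i\ne j$. The group $\Gamma_m$ acts on functions of the coordinate $u^{d_j}z$ through the dilations by $(d_j-m)$-th powers, which include $H$. So if $f_j$ is replaced by $\chi'$, then (B2) and Lemma \ref{criterion}, applied to the system $\widetilde X$, give $\E_{u\in F_N}\prod_i\widetilde f_i(u^{d_i}\,\cdot)\to0$. This product dominates $V_u$, because translating an eigenfunction multiplies it by an invariant function of modulus one. By Lemma \ref{dom}(i), $\chi'$ contributes nothing.

We may therefore replace each $f_j$, $j\in J$, by $\chi_j1_{\{\rho_j>0\}}$. By approximation we may then replace it by $\chi_j1_{\{\rho_j\ge\delta\}}$ with $\delta>0$. We keep the original $\theta_j$ and $\rho_j$. By \eqref{split}, there are now bounded functions $g_j$ such that
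\begin{equation}\label{factorisation}
V=\prod_{j=1}^kg_j[u^{d_j}z]\prod_{j\in J}\prod_{a=1}^{\deg p_j}\Theta_{j,a},\qquad
\Theta_{j,a}=(\rho_j\overline{\chi_j})[u^{d_j}z]\cdot\chi_j[u^{d_j}z+c_{j,a}u^a].
\end{equation}

\noindent\emph{Step 2: $\Theta_{j,a}$ is $\cZ_{\bL}$-measurable, where $\bL$ consists of $\Gamma_{d_j}$ and $k$ copies of $\Gamma_{d_j-a}^{(n/a)}$.}
Write $d=d_j$, $c=c_{j,a}$ and $\vartheta=\overline{\chi_j}[u^dz]\,\chi_j[u^dz+cu^a]$. Then
\[
(\tau_{d-a}^g\vartheta)_u(z)=\theta_j(g^au^dz,\ g^acu^a).
\]
As $g_1,\dots,g_k$ range over the $(n/a)$-th powers, $g^a=(g_1^a,\dots,g_k^a)$ ranges over $H^k$. Use the definition of $\rho_j$, and then \eqref{relation} at the point $u^dz$ with $b=cu^a$. For bounded $\psi$ on $\Omega$, we obtain
\[
\int\psi\,\overline{\Theta_{j,a}}\,d\lambda
=\E_g\int1_{E_{j,g^a}}[u^dz]\cdot\psi\prod_{\omega\ne0}\cC^{|\omega|}\tau_{d-a}^{g^\omega}\vartheta\,d\lambda .
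\]
The indicator is $\Gamma_d$-invariant. By Cauchy--Schwarz, the mean ergodic theorem and (B1),
\[
\Big|\int\psi\,\overline{\Theta_{j,a}}\,d\lambda\Big|^2
\le\E_g\Big\|\E\Big(\psi\prod_{\omega\ne0}\cC^{|\omega|}\tau_{d-a}^{g^\omega}\vartheta\ \Big|\ \cZ_{\Gamma_d}\Big)\Big\|_{L^2}^2\le\sn\psi_{\bL}^2 .
\]
Taking $\psi=\Theta_{j,a}-\E(\Theta_{j,a}\mid\cZ_{\bL})$ proves the claim.

\medskip\noindent\emph{Step 3: an extreme monomial cannot cancel.}
Choose $j\in J$ for which $m^*=d_j-\deg p_j$ is least. Put $a=\deg p_j$ and $\Theta=\Theta_{j,a}$. By hypothesis, $m^*$ differs from $0$, from every $d_i$, and from $d_i-a'$ for every other pair $(i,a')$ in \eqref{factorisation}. Let $\bH$ consist of $k$ copies of each $\Gamma_m^{(n)}$ with $m\in\mathcal M\setminus\{m^*\}$. By Step 2 and (B2), all factors in \eqref{factorisation} other than $\Theta$ are $\cZ_{\bH}$-measurable. So are all $\Gamma_0$-invariant functions. By Lemma \ref{criterion}, it suffices to prove $\sn\Theta_{\bH}=0$.

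Let $\bL$ be the tuple that Step 2 gives for $\Theta$. For $m\in\mathcal M\setminus\{m^*\}$, the integer $m-m^*$ divides $n$, so $\Gamma_{m^*}^{(n)}\Gamma_m^{(n)}$ contains all $n^2$-th powers in $\Gamma$. Hence every group in $\bL\bH$ contains $\Gamma'=\Gamma_{d_j}^{(n^2)}$. By Lemma \ref{concat} and (B2), it suffices to show that $\sn\Theta_{\Gamma',\dots,\Gamma'}=0$ for any number $r$ of copies.

For $h\in(K^*)^r$, put $c'=c_{j,a}\prod_i(1-h_i^a)$. By \eqref{joining} and the invariance of $\mu$,
\[
\int\prod_\omega\cC^{|\omega|}\tau_{d_j}^{h^\omega}\Theta\,d\lambda
=\lim_N\E_{u\in F_N}\int\rho_j(z)^{2^r}\,\overline{\chi_j(z)}\,\chi_j(z+c'u^a)\,d\mu(z).
\]
Admissibility gives $a<\ch K$ if $\ch K>0$. So for $c'\ne0$, the polynomial mean ergodic theorem \cite[Theorem 3.2]{Kou} says that $\E_{u\in F_N}\chi_j(z+c'u^a)\to P_A\chi_j=0$ in $L^2$. Thus the integral vanishes unless some $h_i$ is one of the finitely many $a$-th roots of unity. Since $\Gamma'$ is infinite, the seminorm is zero.
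\end{proof}

\subsection{Lowering the order}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{characteristic} and martingale convergence, we may assume that the $f_j$ with $j\in J$ are $\cZ_s$-measurable for some $s\ge1$. We use induction on $s$, for all systems at once. The case $s=1$ is Proposition \ref{kronecker}. The inductive step passes to a relative product, in the spirit of the nilmanifold arguments in \cite{CFH}.

Let $s\ge2$. We may assume that each $f_j$ with $j\in J$ is a dual function of order $s+1$. By Lemma \ref{dom}(ii), it is dominated by a $\cZ_{s-1}(\widetilde X)$-measurable function $Q_j=\E_b\,\widetilde g_b$.

Put $\Pi_0=\E(\,\cdot\mid\cZ_1)$ and $\Pi_1=\mathrm{Id}-\Pi_0$. These operators commute with multiplication by invariant functions. Hence, for $i\in\{0,1\}$, the function $\Pi_if_j$ is dominated by
\[
Q_{j,i}=\E_b\,\widetilde{\Pi_ig_b}=(\Pi_i\otimes\Pi_i)Q_j.
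\]
On $\widetilde X$, the operators $\Pi_0\otimes\mathrm{Id}$ and $\mathrm{Id}\otimes\Pi_0$ are conditional expectations onto invariant $\sigma$-algebras. So $Q_{j,i}$ is $\cZ_{s-1}(\widetilde X)$-measurable, by Lemma \ref{factor}. Moreover $P_AQ_{j,1}=0$, because $\sn{\widetilde{\Pi_1g_b}}_1=\sn{\Pi_1g_b}_2^2=0$ for each $b$.

Now expand \eqref{limit}, writing $f_j=\Pi_0f_j+\Pi_1f_j$ for $j\in J$. Proposition \ref{kronecker} covers the term in which only $\Pi_0$ occurs. Any other term corresponds to indices $(i_j)_{j\in J}$ that are not all zero. Its right side vanishes, since $P_A\Pi_1=0$. The product on its left side is dominated by the function
\[
w\mapsto\prod_{j\in J}Q_{j,i_j}(u^{d_j}w+p_j(u))\prod_{j\notin J}\widetilde f_j(u^{d_j}w)
\]
on $\widetilde X$. By the induction hypothesis, the averages of these functions tend to $0$. By Lemma \ref{dom}(i), the averages on the left side tend to $0$ in $L^1$. They are bounded, so they also tend to $0$ in $L^2$.
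\end{proof}

\section{Proof of Theorem \ref{allp}}

Here $(F_N)$ is any F\o lner sequence in $K^*$. Put $a_u=M_uA_{-p(u)}f$. If $f$ is $S_A$-invariant, the averages of $a_u$ tend to $P_Mf=Pf$ by the mean ergodic theorem. So assume $P_Af=0$ and $\|f\|_{L^2}\le1$. Let $\nu_f$ be the spectral measure of $f$ for $S_A$. It is a measure on $\widehat K$ with no atom at the trivial character. By the spectral theorem and linearity, we may assume that $\nu_f$ is either absolutely continuous or singular with respect to Haar measure.

As in \cite{BM,Kou}, we apply Lemma \ref{vdc} in $K^*$. The relation $M_hA_b=A_{hb}M_h$ gives
\[
\langle a_{uh},a_u\rangle=\langle A_{p(u)-hp(uh)}M_hf,f\rangle .
\]

Suppose that $\nu_f$ is absolutely continuous. By the Riemann--Lebesgue lemma, $\langle A_bM_hf,f\rangle\to0$ as $b$ leaves every finite set. Unless $h^{\deg p+1}=1$, the polynomial $p(u)-hp(uh)$ is non-constant, and hence finite-to-one. So the hypothesis of Lemma \ref{vdc} holds.

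Suppose that $\nu_f$ is singular. Given $\delta>0$, choose a compact Haar null set $C\subset\widehat K$ that omits the trivial character and has $\nu_f(\widehat K\setminus C)<\delta^2$. Then
\begin{equation}\label{singular}
\sup_{b\in K}|\langle A_bM_hf,f\rangle|\le\delta+\nu_{M_hf}(C)^{1/2}.
\end{equation}
We have $\widehat\nu_{M_hf}(b)=\widehat\nu_f(b/h)$. So every weak$^*$ limit point of the measures $\E_{h\in F_M}\nu_{M_hf}$ has a Fourier transform that is constant on $K^*$. Such a measure is a combination of Haar measure and the point mass at the trivial character, so it vanishes on $C$. As $C$ is closed, it follows that $\E_{h\in F_M}\nu_{M_hf}(C)\to0$. Since $\delta$ is arbitrary, \eqref{singular} gives the hypothesis of Lemma \ref{vdc} again.

This proves the ergodic statement. It gives
\[
\lim_{N\to\infty}\E_{u\in F_N}\,\mu(A_{-p(u)}B\cap M_{1/u}B)=\|P1_B\|_{L^2}^2\ge\mu(B)^2.
\]
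The deduction of Theorems \ref{partition} and \ref{density} used only \eqref{rec}, so it applies to $\{p(x)+y,xy\}$. \qed

\section{Proof of Theorem \ref{examples} and two questions}

Write $\widehat K=\operatorname{Hom}(K,\mathbb R/\ZZ)$ additively. It is a $K$-vector space under $(c\alpha)(b)=\alpha(cb)$, and invertible matrices over $K$ preserve Haar measure on $\widehat K^r$. Let $|\alpha|$ be the distance from $\alpha(1)$ to $0$. The value $\alpha(1)$ is uniformly distributed on a non-trivial closed subgroup of $\mathbb R/\ZZ$. Hence the sets $\{|\alpha|>1/4\}$ and $\{|\alpha|<\delta\}$, $\delta>0$, have positive measure.

The example for (i) is suggested by the quadratic phases in \cite{GS}. Let $\cA_K$ act on $\widehat K^2$ by
\[
a(\alpha,\beta)+b=(a^2\alpha+ab\beta,\ a\beta),
\]
and put $B=\{|\alpha|<1/8,\ |\beta|>1/4\}$. If $z=(\alpha,\beta)$ and $z+u=(\alpha+u\beta,\beta)$ lie in $B$, then $|u\beta|<1/4$. Thus $uz\notin B$.

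For the other parts, let $D$ be a derivation of $K$. By the Leibniz rule, the formula
\[
a(\alpha,\beta,\eta)+b=\Big(\alpha+\frac{Da}{a}\beta+\frac{Db}{a}\eta,\ \ \beta+\frac ba\eta,\ \ \frac1a\eta\Big)
\]
defines an action of $\cA_K$ on $\widehat K^3$.

For (ii), take $D=0$ and $B=\{|\beta|<1/8,\ |\eta|>1/4\}$. The second coordinate of $uz+u$ is $\beta+\eta$, so $z$ and $uz+u$ cannot both lie in $B$.

For (iii) and (iv), take $D=d/dt$. The pattern consists of $y$ and $x^jy+r_j(x)-tx^j$ for $j=1,2$, where $(r_1,r_2)$ is $(2x^3+3x^2,\,3x^4+4x^3)$ or $(x^\ell,x^{2\ell})$. In both cases $r_2'=2xr_1'$. The first coordinate of $u^jz+r_j(u)-tu^j$ is
\[
\alpha_j=\alpha+j\frac{Du}{u}(\beta-t\eta)+\Big(\frac{r_j'(u)\,Du}{u^j}-1\Big)\eta .
\]
Therefore $\alpha-2\alpha_1+\alpha_2=\eta$, and we can take $B=\{|\alpha|<1/16,\ |\eta|>1/4\}$. \qed

\medskip

Some resonant patterns are recurrent, for instance arithmetic progressions, and we have not obtained a classification. In each example above, the maps $y\mapsto x^{d_j}y+p_j(x)$ fail to agree at $x=1$. Example (iii) also needs a non-zero derivation. We were unable to settle the two questions that this suggests.

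\begin{question}
Suppose that $\ch K=0$ and $p_j(1)=0$ for all $j$. Does \eqref{rec} hold with no condition on the exponents?
\end{question}

\begin{question}
Let $K=\QQ$. Does \eqref{rec} hold for $\{y,x(y+q_1(x)),\dots,x^k(y+q_k(x))\}$ whenever $1,q_1,\dots,q_k$ are linearly independent?
\end{question}

\end{document}
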